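\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\MM}{\overline{\mathscr{M}}}
\newcommand{\W}{\overline{\mathscr{W}}}
\newcommand{\milnor}{\mathscr{Q}}
\newcommand{\chat}{\hat{c}}
\newcommand{\genj}{\langle J\rangle}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\st}{\mathit{st}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[The ADE mirror theorem]{A short proof of the ADE mirror theorem
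in quantum singularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Jarvis and Ruan resolved Witten's ADE-integrable hierarchy conjecture by
identifying the quantum singularity theory of a simple singularity with the
Saito--Givental theory of its mirror. We give a short proof of this
identification. A theory with the grading of a simple singularity (and, in type
$D$, its involution) is unique as soon as one or two specified classes are
invertible for the quantum product. In the B-model their invertibility is the
Jacobian relation. In the A-model it follows from the degree of one line bundle
on a moduli space of four-pointed rational curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quasi-homogeneous singularity gives rise to two theories of Gromov--Witten
type. The A-model, constructed by Fan, Jarvis and Ruan \cite{FJR,FJR2} from the
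Witten equation, depends on a polynomial $W$ and a group $G$ of diagonal
symmetries. This group lies between the group $\genj$ generated by the
exponential grading element and the maximal group $G_W$. We write $\D_{W,G}$ for
the total potential. The B-model of a polynomial $f$ consists of Saito's
Frobenius manifold and Givental's potential $\D_{f,formal}$. We are concerned
with the simple singularities
\begin{gather*}
A_n=x^{n+1},\qquad D_{n+1}=x^n+xy^2,\qquad D^T_{n+1}=x^ny+y^2,\\
E_6=x^3+y^4,\qquad E_7=x^3+xy^3,\qquad E_8=x^3+y^5.
\end{gather*}
Witten predicted that their A-models are governed by the ADE-hierarchies. The
main theorem of \cite{FJR} settles this by comparing the two models.

\begin{thm}[{\cite[Thm.~6.1.3]{FJR}}]\label{thm:main}
In each of the following cases, $\D_{W,G}=\D_{f,formal}$ up to a linear change
of variables.
\begin{enumerate}
\item $G=\genj$, and $W=f$ is $E_6$, $E_7$, $E_8$, $D_{n+1}$ with $n\ge5$ odd,
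or $A_n$ with $n\ge2$.
\item $G=G_W$, $W=D_{n+1}$ and $f=A_{2n-1}$, with $n\ge3$.
\item $G=G_W$, $W=D^T_{n+1}$ and $f=D_{n+1}$, with $n\ge3$.
\end{enumerate}
More precisely, if the primitive form is a suitable constant multiple of the
standard volume form, then a graded isomorphism from the state space $\ch_{W,G}$
to the Milnor ring $\milnor_f$ identifies the units, the pairings and the
correlators of all genera.
\end{thm}

The cases $A_n$ and $D_4^T$ are not part of the statement in \cite{FJR}. They
are due to \cite{FSZ} and \cite{FFJMR}, and our argument covers them at no extra
cost. The pair $(D_4,\genj)$, also treated in \cite{FFJMR}, is excluded here as
it is in \cite{FJR}.

For a simple singularity $f$, the potential $\D_{f,formal}$ is a $\tau$-function
of the Kac--Wakimoto hierarchy of the same type \cite{GM,FGM}. This gives the
integrable hierarchy theorem.

\begin{crl}
In each case of Theorem~\ref{thm:main}, $\D_{W,G}$ is a $\tau$-function of the
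Kac--Wakimoto hierarchy of type $f$.
\end{crl}

The proof in \cite[\S\S5--6]{FJR} has five stages in genus zero. The ring
$\ch_{W,G}$ is computed case by case, which requires the degree of the Witten
map and correlators with broad insertions. The WDVV equations reduce all
correlators to a list of four-point correlators. These are evaluated in the
A-model by orbifold Grothendieck--Riemann--Roch. They are evaluated in the
B-model from explicit flat coordinates. Finally the two lists are matched. The
later mirror theorems \cite{HLSW,HPSV} and the recent ADE computations of
\cite{Ba} keep this plan: first the ring, then a WDVV reduction, then the
remaining correlators.

Our proof replaces these stages by a single non-vanishing statement. Consider
$E_7$. The degrees of its state space are $\frac19\{0,2,3,4,5,6,8\}$. Let $Y$
have degree $\frac29$. At the point $tY$ of the Frobenius manifold, the product
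preserves nine times the degree modulo $7$. Each residue occurs exactly once, so
multiplication by $Y$ is a cyclic shift. If $Y$ is invertible, its powers
therefore form a homogeneous basis, and the algebra is $\C[Y]/(Y^7-c)$ with
$c\ne0$. This is an initial condition for an ordinary differential equation that
determines the whole Frobenius manifold. In the B-model, $y$ is invertible
because $3xy^2+t=0$. In the A-model, one concave four-point correlator gives
$Y\star\alpha=\frac t3\unit$ for a class $\alpha$ of degree $\frac59$.

The other cases work in the same way. We compute no three-point correlator, no
virtual cycle with a broad insertion, and no B-model correlator. The ring
isomorphisms, which are the starting point in \cite{FJR}, become a consequence
(Corollary~\ref{crl:rings}). From \cite{FJR} we take only the definition of the
A-model and its axioms. We use neither Teleman's classification of semisimple
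theories \cite{Te} nor Hertling's classification of polynomial Frobenius
manifolds \cite{He}.

\subsection{Organization of the paper}
Section~\ref{sec:axioms} states the facts that we quote. In
Section~\ref{sec:recon} we prove the reconstruction theorem. Its hypothesis is
checked for both models in Section~\ref{sec:mirror}, which ends with the proof
of Theorem~\ref{thm:main}.

\subsection{Acknowledgments}
Several ingredients come from earlier work. The passage from genus zero to
higher genus (Lemma~\ref{lm:genus}) is the argument of
Faber--Shadrin--Zvonkine \cite{FSZ}, as used in \cite{FJR}.
Lemma~\ref{lm:ode} is a form of Dubrovin's principle that a Frobenius manifold
is determined by data at one point \cite{Du}; see also \cite{HM,DH}. In type
$A$, the linear deformation of the singularity is used by Manin \cite{Ma} and by
Pandharipande--Pixton--Zvonkine \cite{PPZ2}. Quantum products at special points
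of the A-model are computed by Francis--He--Shen \cite{FHS}, to prove
semisimplicity, and by Shen--Zhang \cite{SZ}, to find their spectra. The
correlators of Proposition~\ref{prop:four} are among those found in
\cite{FJR}. Our evaluation of them uses the twist behind the descent axiom of
Jarvis--Kimura--Vaintrob \cite{JKV}. What is new, as far as we know, is
Theorem~\ref{thm:recon}, which assumes nothing about the ring at the origin,
and the resulting proof of Theorem~\ref{thm:main}.

\section{State spaces and axioms}\label{sec:axioms}

\subsection{Graded theories}
All degrees are complex degrees. The following definition records the numerical
part of a homogeneous cohomological field theory.

\begin{df}
A \emph{graded theory} of central charge $\chat\in(0,1)$ consists of
\begin{itemize}
\item a vector space $\ch$ of finite dimension $\mu$, graded by
$\Q\cap[0,\chat]$, whose degree-zero part is spanned by a vector $\unit$;
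\item a non-degenerate symmetric pairing $\eta$, matching degree $d$ with degree
$\chat-d$;
\item \emph{correlators} $\langle\alpha_1,\dots,\alpha_k\mid\beta\rangle_g\in\C$,
linear in each $\alpha_i\in\ch$ and in a tautological class $\beta$ on
$\MM_{g,k}$.
\end{itemize}
The correlators must obey the symmetry, composition and unit laws satisfied by
the integrals $\int\beta\,\Lambda_{g,k}(\alpha_1,\dots,\alpha_k)$ of a
cohomological field theory $\Lambda$ with unit $\unit$. For homogeneous
arguments they must vanish unless
\begin{equation}\label{eq:dim}
\deg\beta=(3-\chat)(g-1)+\sum_{i=1}^k(1-\deg\alpha_i).
\end{equation}
\end{df}

The total potential is the usual exponential generating function of the
correlators with $\beta=\prod\psi_i^{l_i}$, in variables $t_l^\alpha$. For
$c\in\C^*$ we may \emph{rescale} a theory, multiplying $\eta$ by $c$ and the
genus-$g$ correlators by $c^{1-g}$. By \eqref{eq:dim}, this changes the
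potential by the linear substitution
$t_l^\alpha\mapsto z^{1-l-\deg\alpha}t_l^\alpha$, where $z^{3-\chat}=c$. Two
theories are \emph{equivalent} if, after a rescaling, a graded isomorphism
identifies their units, pairings and correlators.

We write $\langle\alpha_1,\dots,\alpha_k\rangle$ for the \emph{primary}
correlators, by which we mean those with $g=0$ and $\beta=1$. For $t\in\ch$, the
formula
\[
\eta(\alpha_1\star_t\alpha_2,\alpha_3)=\sum_{k\ge0}\frac1{k!}
\langle\alpha_1,\alpha_2,\alpha_3,\underbrace{t,\dots,t}_{k}\rangle
\]
defines a commutative Frobenius algebra $(\ch,\star_t)$ with unit $\unit$. Choose
a basis $e_i$ of degrees $d_i$, write $t=\sum t_ie_i$, and give $t_i$ the
\emph{weight} $1-d_i>0$. Then \eqref{eq:dim} says that
\begin{equation}\label{eq:weight}
\text{the $e_k$-coefficient of $e_i\star_te_j$ is a polynomial of weight
$d_i+d_j-d_k$.}
\end{equation}

The tautological ring of $\MM_{g,k}$ is spanned by monomials in the $\psi$- and
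$\kappa$-classes together with \emph{boundary classes}, that is, sums of
pushforwards of tautological classes under the gluing maps \cite[App.~A]{GP}. We
need one theorem about it.

\begin{thm}[Faber--Pandharipande {\cite[Prop.~2]{FP}}]\label{thm:FP}
A monomial in the $\psi$- and $\kappa$-classes on $\MM_{g,k}$ of degree at least
$\max(g,1)$ is a boundary class.
\end{thm}

\subsection{The A-model}
Let $W(x,y)$ have weights $q_x,q_y$, so that $\chat=2-2q_x-2q_y$. (For $W=x^r$,
omit $y$ throughout and put $\chat=1-2/r$.) We denote a diagonal symmetry by its
\emph{phases} $\gamma=(\Theta_x,\Theta_y)\in(\Q/\Z)^2$, represented in $[0,1)$
when their values matter. Thus $J=(q_x,q_y)$. Let $W_\gamma$ be the restriction
of $W$ to the fixed locus of $\gamma$, which has dimension $N_\gamma$ and volume
form $\mathrm{vol}_\gamma$. In Wall's description \cite{Wa}, the state space is
\[
\ch_{W,G}=\bigoplus_{\gamma\in G}\ch_\gamma,\qquad
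\ch_\gamma=(\milnor_{W_\gamma}\mathrm{vol}_\gamma)^G,
\]
and $\ch_\gamma$ has degree $N_\gamma/2+(\Theta_x-q_x)+(\Theta_y-q_y)$. If
$N_\gamma=0$, the sector is \emph{narrow} and has a canonical generator
$\be_\gamma$. The unit is $\be_J$.

The stack $\W_{g,k}(\gamma_1,\dots,\gamma_k)$, with its forgetful map $\st$ to
$\MM_{g,k}$, parametrizes balanced stable orbicurves with line bundles
$\LL_x,\LL_y$. Each monomial of $W$, evaluated on these bundles, is identified
with $K_{\log}$, and the local group at the marking $p_i$ acts by $\gamma_i$.
Let $\LL$ be one of the bundles, with weight $q$ and phase $\theta_i$ at $p_i$,
and let $|\LL|$ be its pushforward to the coarse curve. An invariant local
generator of $|\LL|$ vanishes to order $\theta_i$ in the coarse coordinate. So
for sufficiently divisible $d$ we have, away from the nodes and in families,
\begin{equation}\label{eq:push}
|\LL|^{\otimes d}\cong K_{\log}^{\otimes dq}\Bigl(-\sum_i d\theta_i\,p_i\Bigr).
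\end{equation}
The same formula holds on each component of the normalization, with the branches
of the nodes counted as markings.

By the construction of the theory \cite[Thms.~4.1.8 and 4.2.2]{FJR},
\cite{FJR2}, the space $\ch_{W,G}$ carries a cohomological field theory
$\Lambda$ with unit, pushed forward from these stacks and satisfying
\eqref{eq:dim}. We use two more of its axioms.
\begin{description}
\item[Concavity] Let $\pi$ be the universal curve. If all $\gamma_i$ are narrow
and $\LL_x\oplus\LL_y$ has no sections on any fiber of $\pi$, then
\[
\Lambda_{0,k}(\be_{\gamma_1},\dots,\be_{\gamma_k})=\frac1{\deg\st}\,
\st_*\,c_{top}\bigl((R^1\pi_*(\LL_x\oplus\LL_y))^*\bigr).
\]
\item[$G_W$-invariance] The correlators are invariant under the natural action
of $G_W$ on $\ch_{W,G}$, which is trivial on the narrow sectors.
\end{description}

\subsection{The B-model}\label{sec:B}
Let $m_1,\dots,m_\mu$ be a monomial basis of $\milnor_f$, where $f$ is simple.
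Saito's Frobenius manifold \cite{Sa,He} is the base of the unfolding
$F=f+\sum u_im_i$. Its tangent algebra at $u$ is the Jacobian algebra of $F$,
via $\partial/\partial u_i\mapsto m_i$. Its metric is the residue pairing for a
constant volume form. Give $u_i$ the weight $1-\deg m_i$. The flat coordinate
$t_i$ is then a polynomial of the same weight, equal to $u_i$ plus terms of
order at least two. These coordinates identify the manifold with $\milnor_f$.

At a semisimple point $t$, Givental's ancestor potential $\A_t$ \cite{Gi} is the
potential of a homogeneous cohomological field theory with unit, whose primary
correlators are the derivatives of Saito's potential at $t$; see
\cite{PPZ1}. The coefficients of $\A_t$ extend holomorphically to all $t$
\cite[Thm.~1.1]{Mi}. This is what gives $\D_{f,formal}$ a power series expansion
at the origin, namely $\A_0$. Every tautological integral of a cohomological
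field theory with unit is a universal polynomial in its $\psi$-integrals. Hence
the axioms persist at $t=0$, where homogeneity becomes \eqref{eq:dim}.

Thus $\D_{f,formal}$ is the potential of a graded theory on $\milnor_f$ whose
products $\star_t$ are Saito's. These are the formal properties of
$\D_{f,formal}$ that are also used in \cite[\S6.1]{FJR}. Multiplying the volume
form by a constant rescales the theory.

\section{Reconstruction theorem}\label{sec:recon}

\subsection{Reconstruction from one point}

\begin{lm}\label{lm:genus}
A graded theory is determined by $\ch$, $\eta$ and its primary correlators.
\end{lm}

\begin{proof}
We use induction on $3g-3+k$. If $\beta$ is a boundary class, the composition
law and the induction hypothesis apply. So let $\beta$ be a monomial satisfying
\eqref{eq:dim}. If $g\ge1$, then $\deg\beta>g-1$, because $\chat<1$, each
$\deg\alpha_i<1$, and $(g,k)\ne(1,0)$. By Theorem~\ref{thm:FP}, $\beta$ is
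therefore a boundary class unless $g=0$ and $\deg\beta=0$.
\end{proof}

Let $\Delta$ be the degree operator, $\Delta e_i=d_ie_i$. The \emph{Euler
vector} at $t$ is $\E(t)=(1-\Delta)t$.

\begin{lm}\label{lm:ode}
Let $\ch$ and $\ch'$ be graded theories, and let $\tau\in\ch$, $\tau'\in\ch'$.
Suppose that $\E(\tau)$ generates the algebra $(\ch,\star_\tau)$. Suppose also
that some algebra isomorphism $(\ch,\star_\tau)\to(\ch',\star_{\tau'})$
preserves degrees and takes $\E(\tau)$ to $\E(\tau')$. Then the theories are
equivalent.
\end{lm}

\begin{proof}
Identify $\ch'$ with $\ch$. Since $1-\Delta$ is invertible, $\tau'=\tau$. In
either theory, let $C_i(t)$ and $U(t)=\sum_l(1-d_l)t_lC_l(t)$ be the operators
of $\star_t$-multiplication by $e_i$ and by $\E(t)$. From
$\partial_iC_l=\partial_lC_i$ and \eqref{eq:weight} we obtain
\begin{equation}\label{eq:ode}
\partial_iU=(1-d_i)C_i+\sum_l(1-d_l)t_l\,\partial_lC_i=C_i+[C_i,\Delta].
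\end{equation}
For $t$ near $\tau$, the vectors $\unit,U\unit,\dots,U^{\mu-1}\unit$ form a
basis. By associativity, $C_i$ is then the unique polynomial in $U$ of degree
less than $\mu$ that sends $\unit$ to $e_i$. This expresses $C_i$ as a
holomorphic function of the matrix $U$, and the function is the same for both
theories.

Along each line through $\tau$, \eqref{eq:ode} is thus an ordinary differential
equation for $U$. The two theories give solutions with the same initial value.
So they have the same $U$, and the same $C_i$, near $\tau$. As the $C_i$ are
polynomials, the products agree for all $t$.

Finally, $\eta(\alpha_1,\alpha_2)=\eta(\alpha_1\star_0\alpha_2,\unit)$, and the
functional $\eta(\,\cdot\,,\unit)$ is supported on the line of degree $\chat$.
So the pairings agree after a rescaling. The primary correlators then agree, and
Lemma~\ref{lm:genus} applies.
\end{proof}

\subsection{Theories of ADE type}
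Let $f$ be $D_{n+1}$ with $n\ge3$, or $E_6$, $E_7$, $E_8$, or $A_{r-1}$ with
$r\ge3$. In the last case we write $f=y^r$. The degrees of $\milnor_f$ are as
follows; outside type $D$ they are distinct.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c}
f&\text{degrees}&\deg y\\\hline
y^r& j/r\quad(0\le j\le r-2)&1/r\\
x^3+y^r\ \ (r=4,5)& i/3+j/r\quad(0\le i\le1,\ 0\le j\le r-2)&1/r\\
x^3+xy^3&\frac19\{0,2,3,4,5,6,8\}&2/9\\
x^n+xy^2& i/n\quad(0\le i\le n-1),\ \text{ and }\ \frac{n-1}{2n}&\frac{n-1}{2n}
\end{array}
\]

\begin{df}
A graded theory is \emph{of type $f$} if $\ch\cong\milnor_f$ as graded vector
spaces. In type $D$ we also require a graded involution of $\ch$ that preserves
the primary correlators, and whose \emph{odd} part, or $(-1)$-eigenspace, is a
line of degree $\deg y$.

Let $Y$ span the odd line in type $D$, and the line of degree $\deg y$
otherwise. The \emph{distinguished classes} are $\phi_1=Y$ and, for $E_6$ and
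$E_8$ only, a nonzero class $\phi_2$ of degree $1/3$.
\end{df}

From now on $\tau=\sum_jt_j\phi_j$ denotes a combination of the distinguished
classes. The weights of the $t_j$ are distinct and lie in $(\frac12,1)$.

\begin{thm}\label{thm:recon}
Up to equivalence, there is at most one theory of type $f$ with the following
property:
\begin{equation}\tag{I}\label{eq:I}
\text{each $\phi_j$ is invertible in $(\ch,\star_\tau)$ whenever $t_j\ne0$.}
\end{equation}
\end{thm}

The reason is that the grading forces each $\phi_j$ to act as a cyclic shift.
Put $(\mu_1,\mu_2)=(r-1,2)$ if $f=x^3+y^r$, and $\mu_1=\mu$ otherwise. Let
$\Gamma=\prod_j\Z/\mu_j$, with standard generators $\varepsilon_j$.

\begin{lm}\label{lm:shift}
A theory of type $f$ has a homogeneous basis $(e_\nu)_{\nu\in\Gamma}$, with
$e_0=\unit$ and with $\deg e_\nu$ depending only on $f$ and $\nu$, such that
$\phi_j\star_\tau e_\nu\in\C\,e_{\nu+\varepsilon_j}$ for all $j$, $\nu$ and
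$\tau$.
\end{lm}

\begin{proof}
\emph{Types $A_{r-1}$ and $E_7$.} Write $\deg Y=p/h$, with $(p,h)=(1,r)$ or
$(2,9)$. Then $t_1$ has weight $\mu/h$, so by \eqref{eq:weight} the product
$\star_\tau$ respects $h\deg$ modulo $\mu$. Each residue occurs exactly once,
and $p$ is prime to $\mu$. Choose $e_\nu$ with $h\deg e_\nu\equiv p\nu$.

\emph{Type $D_{n+1}$.} Here $\mu=n+1$, and $t_1$ has weight $\mu/2n$. Take a
homogeneous basis consisting of $Y$ and even classes. Let $p(e)\in\{0,1\}$ be
the parity of a basis vector, and put $w(e)=n\deg e+p(e)\mu/2$. Then $w$ takes
the values $0,\dots,n-1$ on the even vectors, and $w(Y)=n$. Suppose that
$t_1^ke'$ occurs in $Y\star_\tau e$. By \eqref{eq:weight},
\[
w(Y)+w(e)-w(e')=\bigl(k+1+p(e)-p(e')\bigr)\,\mu/2 .
\]
The involution forces the integer in parentheses to be even. Hence
$w(e')\equiv w(e)-1$ modulo $\mu$. Choose $e_\nu$ with $w(e_\nu)\equiv-\nu$.

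\emph{Types $E_6$ and $E_8$.} Let $e_{(j,i)}$ have degree $j/r+i/3$, and write
the distinguished class as $e_{(a,b)}$, where $a+b=1$. If
$t_1^kt_2^le_{(j',i')}$ occurs in $e_{(a,b)}\star_\tau e_{(j,i)}$, then
\[
\frac{j+a-j'-(r-1)k}{r}+\frac{i+b-i'-2l}{3}=0 .
\]
Both fractions are integers, since $r$ is prime to $3$, and both are less than
$1$. So both vanish, and $(j',i')=(j+a,i+b)$ in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Write $\E(\tau)=\sum_j\E_j$, where $\E_j=(1-\deg\phi_j)t_j\phi_j$. Powers are
taken with respect to $\star_\tau$. By Lemma~\ref{lm:shift},
$\E_j^{\mu_j}=c_j(\tau)\unit$ for a polynomial $c_j$. By \eqref{eq:I}, $c_j$
vanishes exactly where $t_j=0$, so it is a nonzero multiple of a positive power
of $t_j$. We may therefore choose $\tau$ so that $c_1=1$ and, for $E_6$ and
$E_8$, $c_2=4$.

The monomial $\prod_j\E_j^{\nu_j}$ is invertible, so by Lemma~\ref{lm:shift} it
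is a \emph{nonzero} multiple of $e_\nu$. Hence $(\ch,\star_\tau)$ is
\[
\C[\E_1]/(\E_1^{\mu}-1)\qquad\text{or}\qquad
\C[\E_1,\E_2]/(\E_1^{r-1}-1,\ \E_2^2-4),
\]
and its monomial basis is homogeneous, with degrees depending only on $f$. The
eigenvalues of $\E(\tau)$ are $\zeta$, respectively $\zeta\pm2$, where $\zeta$
runs through the $\mu_1$-th roots of unity. They are distinct, so $\E(\tau)$
generates the algebra. Given two theories, match their monomial bases and apply
Lemma~\ref{lm:ode}.
\end{proof}

\subsection{A criterion for invertibility}
Let $\omega$ be the class of degree $\chat$ with $\eta(\unit,\omega)=1$.

\begin{lm}\label{lm:criterion}
A theory of type $f$ satisfies \eqref{eq:I} in either of the following cases.
\begin{enumerate}
\item For each $j$ there is a class $\alpha$ with
$\langle\phi_j,\phi_j,\alpha,\omega\rangle\ne0$.
\item $f=D_{n+1}$, and $\langle X,X,\alpha,\omega\rangle\ne0$ for some $\alpha$
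and some even class $X$ of degree $1/n$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) We may assume that $\alpha$ is one of the $e_\nu$; then
$\deg\alpha=1-2\deg\phi_j$ by \eqref{eq:dim}. The coefficient of $\unit$ in
$\phi_j\star_\tau\alpha$ has the weight of $t_j$, so it equals
$t_j\langle\phi_j,\phi_j,\alpha,\omega\rangle$. By Lemma~\ref{lm:shift}, this
product involves only one basis vector. Therefore
\[
\phi_j\star_\tau\alpha=t_j\,\langle\phi_j,\phi_j,\alpha,\omega\rangle\,\unit .
\]

(2) We may assume that $\alpha$ has degree $1-2/n$. We work at the point $sX$,
where $s$ has weight $1-1/n=\chat$. The product $X\star Y$ is odd, so it is $Y$
times a polynomial in $s$ of weight $1/n$. As $0<1/n<\chat$, it is zero. By
\eqref{eq:weight},
\[
Y\star Y=a\,\omega+b\,s\,\unit,\qquad X\star\alpha=a'\omega+b's\,\unit,
\]
where $a=\eta(Y,Y)$, $b=\langle Y,Y,X,\omega\rangle$ and
$b'=\langle X,X,\alpha,\omega\rangle\ne0$. Also $a\ne0$, since $Y$ is orthogonal
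to the even classes. Now
\[
0=\eta(X\star Y,\,Y\star\alpha)=\eta(Y\star Y,\,X\star\alpha)=(ab'+a'b)\,s .
\]
Hence $b\neq0$, and (1) applies.
\end{proof}

\section{ADE-singularities and mirror symmetry}\label{sec:mirror}

\subsection{The state space of the A-model}

\begin{lm}\label{lm:state}
In each case of Theorem~\ref{thm:main}, and also for $(W,G)=(D_4,\genj)$ with
$f=D_4$, the A-model is a theory of type $f$. When $f$ has type $D$, the narrow
classes are even.
\end{lm}

\begin{proof}
A sector with $N_\gamma=1$ is zero, because $W_\gamma=z^r$ and $J$ fixes none of
the forms $z^k\,dz$ with $0\le k\le r-2$. So only the narrow sectors and the
identity sector contribute. The latter has degree $\chat/2$.

\emph{$A_{r-1}$, $E_6$ and $E_8$.} Here $\genj=G_W$ is $\Z/r$ or
$\Z/3\times\Z/r$, and the identity sector is zero. The narrow sectors
$(\frac{j+1}r)$ and $(\frac{i+1}3,\frac{j+1}r)$ have degrees $j/r$ and
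$i/3+j/r$.

\emph{$E_7$.} Here $J=(\frac13,\frac29)$. The narrow sectors $J^k$, for
$k=1,2,4,5,7,8$, have degrees $\frac19(0,5,6,2,3,8)$. The identity sector is
spanned by $y^2\,dx\wedge dy$ and has degree $\frac49$.

\emph{$D_{n+1}$ with $G_W$.} The group has order $2n$ and is generated by
$\lambda=(\frac1n,-\frac1{2n})$. This element fixes $y\,dx\wedge dy$ and acts on
$x^i\,dx\wedge dy$, for $0\le i<n$, with phase $\frac{2i+1}{2n}$. The element
$J\lambda^k=(\frac{k+1}n,\frac{n-1-k}{2n})$ is the identity for $k=n-1$, fixes a
line for $k=2n-1$, and is otherwise narrow. For $0\le k\le 2n-2$ its sector is
thus a line, of degree $k/2n$. These are the degrees of $A_{2n-1}$.

\emph{$D_{n+1}$ with $\genj$, $n$ odd.} Since $J=\lambda^{1-n}$, the group is
$\langle\lambda^2\rangle$. We keep the lines above with $k$ even, and the
identity sector gains the class $Y=x^{(n-1)/2}\,dx\wedge dy$. The element
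$\lambda$ negates $Y$ and fixes the other classes. By $G_W$-invariance it is the
required involution.

\emph{$D^T_{n+1}$.} The group is generated by $J=(\frac1{2n},\frac12)$. The
narrow sectors $J^{2i+1}$, for $0\le i<n$, have degrees $i/n$. The identity
sector is spanned by $Y=x^{n-1}\,dx\wedge dy$. Consider a primary correlator
with $l$ insertions $Y$ and all other insertions narrow. By \eqref{eq:push},
$\deg|\LL_y|=l/2-1$. If $l$ is odd, the moduli space is therefore empty. So
$Y\mapsto-Y$ gives the required involution.
\end{proof}

\subsection{Invertibility in the A-model}
In the A-model, $\omega=\be_{J^{-1}}$. One computation serves for all cases.

\begin{prop}\label{prop:four}
Suppose that $\rho=(a,-b)\in G$, where
\begin{equation}\label{eq:ineq}
q_x\le a\le\frac{1-q_x}2,\qquad 0\le2b\le q_y,\qquad q_y+2b<1 .
\end{equation}
Then $J\rho$ and $J\rho^{-2}$ are narrow, $\deg\be_{J\rho}=a-b$, and
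\[
\langle\be_{J\rho},\be_{J\rho},\be_{J\rho^{-2}},\be_{J^{-1}}\rangle=q_x .
\]
\end{prop}

\begin{proof}
The phases at the four markings are
\begin{align*}
\LL_x&:\quad(q_x+a,\ \ q_x+a,\ \ 1+q_x-2a,\ \ 1-q_x),\\
\LL_y&:\quad(q_y-b,\ \ q_y-b,\ \ q_y+2b,\ \ 1-q_y).
\end{align*}
They all lie in $(0,1)$, which proves the first two assertions.

We claim that $|\LL_y|$ and $|\LL_x|(p_4)$ have no cohomology on any fiber. In
\eqref{eq:push}, the twist by $p_4$ replaces the last phase of $\LL_x$ by
$-q_x$. The other phases of $\LL_x$ are at least $2q_x$, and those of $\LL_y$
are at least $q_y/2$. So for both sheaves
\[
\theta_1+\theta_2+\theta_3+\theta_4=2q+1,\qquad
\theta_i+\theta_j\ge q\quad(i\ne j).
\]
On a smooth fiber the degree is $2q-\sum\theta_i=-1$, and the claim holds. A
singular fiber has two components, each with two markings. Let $\theta_\pm$ be
the phases at the branches of the node. The degrees on the components are
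integers $d_\pm$ with
\[
d_\pm=q-\theta_i-\theta_j-\theta_\pm\le-\theta_\pm,\qquad
d_++d_-=-1-\theta_+-\theta_- .
\]
If $\theta_+=\theta_-=0$, the sheaf is a line bundle of degrees $0$ and $-1$ on
the two components. Otherwise $\theta_\pm>0$ and $\theta_++\theta_-=1$, and the
sheaf is the direct sum of the bundles $\OO(-1)$ on the two components. In
neither case does it have cohomology. This proves the claim.

Now consider the exact sequence
\[
0\longrightarrow|\LL_x|\longrightarrow|\LL_x|(p_4)\longrightarrow
|\LL_x|(p_4)\big|_{p_4}\longrightarrow0
\]
on the universal coarse curve. By the claim, the concavity axiom applies, and
\[
R^1\pi_*(\LL_x\oplus\LL_y)\cong|\LL_x|(p_4)\big|_{p_4}.
\]
Along $p_4$, the bundle $K_{\log}$ is trivial and $\OO(-p_4)$ has first Chern
class $\st^*\psi_4$. By \eqref{eq:push}, the line bundle above therefore has
first Chern class $\bigl((1-q_x)-1\bigr)\st^*\psi_4$. The correlator is
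$q_x\int_{\MM_{0,4}}\psi_4=q_x$.
\end{proof}

\begin{crl}\label{crl:A}
In each case of Theorem~\ref{thm:main}, the A-model satisfies \eqref{eq:I}.
\end{crl}

\begin{proof}
The following elements $\rho\in G$ satisfy \eqref{eq:ineq}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
(W,G)&(q_x,q_y)&\rho=(a,-b)&\deg\be_{J\rho}\\\hline
(x^r+y^{r'},\genj)&(\frac1r,\frac1{r'})&(\frac1r,0)&\frac1r\\
(E_7,\genj)&(\frac13,\frac29)&J^4=(\frac13,-\frac19)&\frac29\\
(D_{n+1},G_W),\ n\ge3&(\frac1n,\frac{n-1}{2n})&
\lambda=(\frac1n,-\frac1{2n})&\frac1{2n}\\
(D_{n+1},\genj),\ n\ge5\text{ odd}&(\frac1n,\frac{n-1}{2n})&
J^2=(\frac2n,-\frac1n)&\frac1n\\
(D^T_{n+1},G_W),\ n\ge3&(\frac1{2n},\frac12)&J^2=(\frac1n,0)&\frac1n
\end{array}
\]
For $A_{r-1}$ use the first row with $y$ omitted. For $E_6$ and $E_8$ use it
twice, once for each ordering of the variables. In the first three rows,
$\be_{J\rho}$ is a nonzero multiple of a distinguished class, and
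Lemma~\ref{lm:criterion}(1) applies. In the last two rows it is an even class of
degree $1/n$, and Lemma~\ref{lm:criterion}(2) applies.
\end{proof}

\subsection{Invertibility in the B-model}

\begin{prop}\label{prop:B}
The B-model of $f$ is a theory of type $f$ satisfying \eqref{eq:I}.
\end{prop}

\begin{proof}
The state space is $\milnor_f$. In type $D$, the symmetry $y\mapsto-y$ acts on
the base of the unfolding and preserves the product and the residue pairing. It
therefore acts linearly in flat coordinates and preserves the primary
correlators. Its odd part is $\C y$. So the theory has type $f$, with $\phi_1=y$
and, for $E_6$ and $E_8$, $\phi_2=x$.

Restrict the unfolding to the family $F=f+\sum_ju_j\phi_j$. Each of these $u_j$
has weight greater than $\frac12$, and each flat coordinate has weight at most
$1$. So the nonlinear terms of the flat coordinates vanish on this family. Thus
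the point $\tau$ is the polynomial $f+\sum_jt_j\phi_j$, and the flat vector
$\phi_j$ is represented there by the monomial $\phi_j$.

In the Jacobian algebra we have $\partial f/\partial y=-t_1$. Since $y$ divides
$\partial f/\partial y$, it is invertible when $t_1\ne0$. For $E_6$ and $E_8$,
the relation $3x^2=-t_2$ does the same for $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lm:state}, Corollary~\ref{crl:A} and Proposition~\ref{prop:B}, the
A-model of $(W,G)$ and the B-model of $f$ are theories of type $f$ satisfying
\eqref{eq:I}. By Theorem~\ref{thm:recon} they are equivalent. The rescaling in
this equivalence can be absorbed into the primitive form or into the linear
change of variables. \qed

\medskip

The ring isomorphisms of \cite[Thm.~1.0.7]{FJR} follow as well.

\begin{crl}\label{crl:rings}
In each case of Theorem~\ref{thm:main}, and also when $G=\genj$ and $W=f$ is
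$A_1$ or $D_4$, the graded Frobenius algebras $\ch_{W,G}$ and $\milnor_f$ are
isomorphic.
\end{crl}

\begin{proof}
An equivalence identifies the products at $t=0$. The constant relating the
pairings is removed by an automorphism $\alpha\mapsto z^{\deg\alpha}\alpha$. The
case $A_1$ is trivial. For $D_4$, both algebras have degrees
$0,\frac13,\frac13,\frac23$ by Lemma~\ref{lm:state}. Such an algebra is
determined by its pairing in degree $\frac13$, and all non-degenerate quadratic
forms on $\C^2$ are isomorphic.
\end{proof}

\end{document}
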